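\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\last}{end}
\DeclareMathOperator{\nxt}{next}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Two-Player Local Search in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

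\begin{document}
\maketitle

\begin{abstract}
In two-player local search, Alice and Bob each hold an integer function on the vertices of a known graph, and they must find a local maximum of the sum. Babichenko, Dobzinski, and Nisan (2019) proved that this takes polynomial communication on three-dimensional grids. The two-dimensional case has remained open. We settle it up to logarithmic factors: the $n\times n$ grid requires $\Omega(n/\log^7 n)$ bits, even for randomized protocols and polynomially bounded values, while $O(n\log n)$ bits suffice.

The planar case turns out to govern all others. We show that the communication complexity is $\widetilde\Theta(n^{d/2})$ on the grid $[n]^d$ for every fixed $d\ge2$, and $\widetilde\Theta(\tw+\Delta)$ on every connected planar graph of treewidth $\tw$ and maximum degree $\Delta$. On \emph{every} connected graph it is polynomially related to $\tw+\Delta$, and hence to the query complexity, up to logarithmic factors.

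The proof resembles the intersection technique that Hollender and Rubinstein (2023) developed for cake-cutting. That technique needs more than two parties. We show that two players whose inputs are added can act as any number of them.
\end{abstract}

\section{Introduction}

Local search is the usual fallback when a global optimum is out of reach. Often no single party knows the objective, because it is a sum of private terms: the welfare of several bidders, or a loss over data stored at several places. Checking that a point is locally optimal then takes little communication, since the parties only need to announce their values at the point and at its neighbors. This paper is about the communication needed to \emph{find} such a point.

In the model of Babichenko, Dobzinski, and Nisan~\cite{BDN19}, a graph $G$ on $N$ vertices is known to both players. Alice holds a function $f_A$ on its vertices and Bob holds a function $f_B$, both with integer values polynomial in $N$. They must output a vertex at which $f_A+f_B$ is at least as large as at every neighbor.

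The corresponding query problem has a long history. On a graph of bounded degree, $O(\sqrt N)$ randomized queries suffice~\cite{Ald83}. On grids of any fixed dimension $d\ge2$ the exponent $1/2$ is optimal, by work of Aaronson~\cite{Aar06}, Zhang~\cite{Zha09}, and Sun and Yao~\cite{SY09}. A protocol can do much more than evaluate points, however. It can compute averages over large regions, for example, or describe the level sets of one player's function. Babichenko et al.~\cite{BDN19} showed that $N^{\Omega(1)}$ bits are nevertheless needed on three-dimensional grids and on several other families. They obtained $\Omega(\sqrt N)$ on the hypercube and on grids of a suitable constant dimension.

Their lower bounds stop at dimension three, and in dimension one binary search solves the problem. This leaves the following question.

\begin{quote}
Does local search on the two-dimensional grid require polynomial communication?
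\end{quote}

We know of no earlier superpolylogarithmic lower bound for any family of planar graphs of bounded degree. The query bound is not a safe guide here. For example, Sperner's lemma is hard for queries already in the plane, yet Ganor, Karthik, and P\'alv\"olgyi~\cite{GKP19} solve a two-player version of it with $O(\log^2N)$ bits in every dimension up to four.

\paragraph*{Our contribution.}
We answer the question affirmatively, with the optimal exponent: the $n\times n$ grid requires $\Omega(n/\log^7n)$ bits of randomized communication.

Our proof applies to any graph that contains a large system of crossing paths (Theorem~\ref{thm:main}), including graphs of maximum degree three. This has three further consequences.
\begin{itemize}
\item On $[n]^d$ the communication complexity is $\widetilde\Theta(\sqrt N)$ for every fixed $d\ge2$.
\item On every connected planar graph it is $\widetilde\Theta(\tw+\Delta)$, where $\tw$ is the treewidth and $\Delta$ the maximum degree. The same holds in any class that excludes a fixed minor. On these graphs, no protocol beats the deterministic divide-and-conquer query algorithm by more than a polylogarithmic factor.
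\item On every connected graph it lies between $\Omega(\tw^{1/10}+\Delta)$ and $\widetilde O(\tw+\Delta)$. A family of graphs therefore admits polylogarithmic protocols if and only if its treewidth and degree are polylogarithmic.
\end{itemize}

The argument resembles the communication lower bound of Hollender and Rubinstein~\cite{HR23} for envy-free cake-cutting with four agents. They hide a path in the intersection of several parties' edge sets, and draw it in the plane so that edges held by a single party are harmless. Our construction has a similar shape, but we cannot use their theorem itself, which concerns \textsc{End-of-Line} and at least three parties.

\paragraph*{Open problems and future directions.}
Table~\ref{tab:results} collects the bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|c|c|c|}
\hline
\textbf{graph} & \textbf{lower bound in~\cite{BDN19}} & \textbf{this paper} & \textbf{upper bound}\\ \hline
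$[n]^2$ & -- & $\widetilde\Omega(n)$ & $\widetilde O(n)$\\ \hline
$[n]^3$ & $n^{\Omega(1)}$ & $\widetilde\Omega(n^{3/2})$ & $\widetilde O(n^{3/2})$\\ \hline
$[n]^d$, fixed $d\ge2$ & $\Omega(n^{d/2})$ for suitable $d$ & $\widetilde\Omega(n^{d/2})$ & $\widetilde O(n^{d/2})$\\ \hline
connected planar & -- & $\widetilde\Omega(\tw+\Delta)$ & $\widetilde O(\tw+\Delta)$\\ \hline
connected & -- & $\Omega(\tw^{1/10}+\Delta)$ & $\widetilde O(\tw+\Delta)$\\ \hline
\end{tabular}
\caption{\textbf{Randomized communication complexity of two-player local search.} A tilde hides factors polylogarithmic in the number of vertices. The upper bounds simulate known query algorithms~\cite{Ald83,LTT89}; see Appendix~\ref{app:protocols}.}
\label{tab:results}
\end{table}

Two questions remain that our method does not answer.
\begin{itemize}
\item Is the communication complexity within a polylogarithmic factor of the randomized query complexity on every graph?
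\item How much communication is needed to find an approximate \emph{stationary point} of a sum of two smooth functions on the unit square? Our instances may have many local minima, so they say nothing about this. See~\cite{BM20} for the query version.
\end{itemize}

\paragraph*{Further related work.}
Llewellyn, Tovey, and Trick~\cite{LTT89} tied the deterministic query complexity of local search to separators. Santha and Szegedy~\cite{SS09} used separators to show that its deterministic, randomized, and quantum query complexities are polynomially related. Our result on general graphs adds communication to this list.

Communication lower bounds in high dimension are known for Brouwer fixed points~\cite{RW16,GKP19} and Nash equilibria~\cite{BR17,GR18}, including equilibria of potential games~\cite{BDN19,BR20}. Hollender, Maystre, and Risse~\cite{HMR26} recently gave a further planar construction for cake-cutting and crossing curves, which yields query and computational hardness.

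\section{Technical Overview}

We first explain what goes wrong in the plane, and then describe the three steps of the reduction. This section is informal.

\subsection{Why crossings are an obstacle}

The standard hard instance for queries is a hidden ridge. It starts in a corner of the grid and rises steadily. Everywhere else the function slopes up towards that corner, so the only local maximum is the end of the ridge. To make such instances hard for communication, Babichenko et al.~\cite{BDN19} encode them with lifting gadgets. Every vertex gets several copies, indexed by possible gadget inputs, and the wrong copies are suppressed. The connections between the copies cross, and a third dimension keeps them apart.

Additivity makes these crossings hard to remove. Write $f^{xy}$ for the sum when the players' inputs are $x$ and $y$. Then
\[
f^{xy}+f^{x'y'}=f^{xy'}+f^{x'y}.
\]
If the ridge of $f^{xy}$ crosses the ridge of $f^{x'y'}$, one of the two mixed inputs is also high at the crossing. Unless that input has a ridge of its own nearby, it acquires an unwanted local maximum.

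Hollender and Rubinstein~\cite{HR23} handle crossings with the help of more parties. In their problem \textsc{Intersection End-of-Line}, each party holds a superset of the true edges. An edge is \emph{active} if all parties hold it, and an inactive edge is held by at most one. Each party draws its own edges, and the drawing is designed so that a few mistaken parties cannot create a solution.

\subsection{Overview of the reduction}

\subsubsection*{Step I: Many parties out of two}
Fix a ridge $Q$ and $m$ possible branches off it. We split the function that draws branch $j$ into $k$ shares, and think of share $s$ as drawn by a \emph{virtual party} $s$. Alice adds the first $x_j$ shares, and Bob subtracts the first $y_j$. If $x_j-y_j\in\{0,1\}$, at most one virtual party draws the branch. If $(x_j,y_j)=(k,0)$, all of them do, and the branch is active. This is the all-or-at-most-one promise of~\cite{HR23}, produced by two players. Deciding whether some branch is active is the gap $\ell_\infty$ problem, which needs $\Omega(m/k^2)$ bits~\cite{BJKS04}. We will take $k$ polylogarithmic.

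\subsubsection*{Step II: An embedding that tolerates a minority}
Each node of a coarse grid becomes a block of $k$ sites, and each share occupies one site per block. An inactive branch thus damages at most one site of a block. Alice knows which site is at risk, because it is determined by $x_j$. She selects rows and columns that avoid these sites, and pushes all other vertices far down. This last device is the veto of~\cite{BDN19}. Her selection must not depend on the ridge, so it has to let the ascent leave each block in any of the four directions.

\subsubsection*{Step III: Hiding the original ridge}
If no branch is active, every local maximum lies at the end of $Q$. If a branch $Q'$ is active, we randomize the inputs so that their distribution is nearly symmetric in $Q$ and $Q'$. No protocol can then output the end of $Q$ with probability much above $1/2$. Its output therefore tells the two cases apart.

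This use of symmetry goes back to Raz and Wigderson~\cite{RW92}, and its application to a union of two paths to~\cite{HN12,GP18}. Resampling the tail of a random path is Aaronson's device~\cite{Aar06}, and walks that move on many scales were used in the plane by Sun and Yao~\cite{SY09}. Anshu, Ben-David, and Kundu~\cite{ABK21} lift such adversary arguments to communication through gadgets.

\section{Preliminaries}

Graphs are connected and have $N\ge2$ vertices. We write $[a]$ both for $\{1,\dots,a\}$ and for the path on this set, and $\times$ for the Cartesian product of graphs. Logarithms are to base two. A \emph{local maximum} of a function on a graph is a vertex that has no neighbor of strictly larger value.

\paragraph*{Communication complexity.}
Given $G=(V,E)$, Alice and Bob receive $f_A,f_B\colon V\to\{0,\dots,N^9\}$. A protocol may use public coins, and its output is determined by these coins and the transcript. We let $\CC(G)$ be the least worst-case number of bits of a protocol that, on every input, outputs a local maximum of $f_A+f_B$ with probability at least $2/3$. Our results remain true if $N^9$ is replaced by any larger polynomial.

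\paragraph*{Meshes.}
The lower bound uses only the following feature of a grid.

\begin{definition}
A \emph{mesh of order $q$} in $G$ consists of $q$ pairwise vertex-disjoint paths $R_1,\dots,R_q$, the \emph{rows}, and $q$ pairwise vertex-disjoint paths $C_1,\dots,C_q$, the \emph{columns}, each with a fixed direction, such that:
\begin{itemize}
\item every row meets every column;
\item along every row, all vertices of $C_j$ precede all vertices of $C_{j+1}$, for each $j<q$;
\item along every column, all vertices of $R_i$ precede all vertices of $R_{i+1}$, for each $i<q$.
\end{itemize}
\end{definition}

The grid $[q]^2$ has a mesh of order $q$. Subdividing edges preserves a mesh, and so does discarding equally many rows and columns. A graph with a mesh of order $q$ has $N\ge q^2$.

\section{The Virtual Intersection Problem}

We reduce from the following problem, with parameters $m\ge1$ and $k\ge2$.

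\begin{definition}[\textsc{Virtual Intersection}]\hfill
\begin{description}
\item[Input] Alice has $x\in\{0,\dots,k\}^m$ and Bob has $y\in\{0,\dots,k\}^m$, with $y_j\le x_j$ for all $j$. Virtual party $s\in[k]$ \emph{holds} item $j$ if $y_j<s\le x_j$. An item is \emph{active} if all $k$ parties hold it.
\item[Promise] At most one item is active. Every inactive item is held by at most one party.
\item[Output] Whether some item is active.
\end{description}
\end{definition}

The next lemma is the gap $\ell_\infty$ bound of Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{BJKS04}. We repeat their argument to confirm that it covers this exact promise.

\begin{lemma}\label{lem:virtual}
Suppose that a protocol accepts with probability at least $p+\delta$ when no item is active, and with probability at most $p$ when some item is active, where $\delta>0$. Then its cost $C$ is at least $\delta^2m/(16k^2)$.
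\end{lemma}

\begin{proof}
Let $e_0,\dots,e_{2k}$ be the sequence $(0,0),(1,0),(1,1),(2,1),\dots,(k,k)$. Independently for each $j$, draw $D_j$ uniformly from $[2k]$, and then $Z_j=(X_j,Y_j)$ uniformly from $\{e_{D_j-1},e_{D_j}\}$. No item is active. Given $D$, one of $X_j,Y_j$ is fixed for each $j$, so $X$ and $Y$ are independent.

Let $\Pi$ consist of the public coins and the transcript. The $Z_j$ are independent given $D$, so
\[
C\ge I(Z;\Pi\mid D)\ge\sum_j I(Z_j;\Pi\mid D).
\]
Fix $j$ with $I(Z_j;\Pi\mid D)\le C/m$. For $a,a'\in\{0,\dots,k\}$, let $\pi_{aa'}$ be the law of $(D_{-j},\Pi)$ when $Z_j$ is replaced by $(a,a')$. Given $D_{-j}$, the players can sample their other coordinates privately. By the rectangle property, $\pi_{aa'}(\omega)=\alpha_a(\omega)\beta_{a'}(\omega)$ for some nonnegative functions $\alpha_a,\beta_{a'}$.

Let $\Hel^2(\pi,\pi')=1-\sum_\omega\sqrt{\pi(\omega)\pi'(\omega)}$. We use three standard facts about the Hellinger distance $\Hel$; see~\cite{BJKS04}. It is a metric. Total variation distance is at most $\sqrt2\,\Hel$. If a uniform bit decides whether a sample is drawn from $\pi$ or $\pi'$, then the mutual information between bit and sample is at least $\Hel^2(\pi,\pi')$. With the Cauchy--Schwarz inequality, these give
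\[
\frac Cm\ \ge\ \frac1{2k}\sum_{t=1}^{2k}\Hel^2(\pi_{e_{t-1}},\pi_{e_t})\ \ge\ \frac{\Hel^2(\pi_{00},\pi_{kk})}{4k^2}.
\]
Since $\beta_0+\beta_k\ge2\sqrt{\beta_0\beta_k}$, we also have
\[
\Hel^2(\pi_{00},\pi_{k0})+\Hel^2(\pi_{0k},\pi_{kk})
=2-\sum_\omega\sqrt{\alpha_0\alpha_k}\,(\beta_0+\beta_k)
\le2\,\Hel^2(\pi_{00},\pi_{kk}).
\]
Item $j$ is active under $\pi_{k0}$, and no item is active under $\pi_{00}$. These two laws are therefore at total variation distance at least $\delta$, so $\Hel^2(\pi_{00},\pi_{k0})\ge\delta^2/2$. The lemma follows.
\end{proof}

\section{Communication Lower Bound for Graphs with a Large Mesh}

Our main result is the following.

\begin{theorem}\label{thm:main}
If a connected graph $G$ contains a mesh of order $q\ge2$, then $\CC(G)=\Omega(q/\log^7q)$.
\end{theorem}

Section~\ref{sec:path} defines a random ridge on a coarse grid, and Section~\ref{sec:embedding} embeds functions on that grid into $G$. Section~\ref{sec:inputs} turns an instance of \textsc{Virtual Intersection} into inputs $f_A,f_B$, and Section~\ref{sec:analysis} analyzes the reduction.

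We may assume that $q$, and hence $N$, exceeds a large absolute constant. Put
\[
b=\lceil3\log q\rceil+1,\qquad L=2b+1,\qquad k=4L^2.
\]
Let $M$ be the largest power of two with $2LM\le q$, and put
\[
\theta=\frac{3\log^2(2M)}{M},\qquad m=\Big\lfloor\frac1{5\theta}\Big\rfloor .
\]
Then $m=\Theta(q/\log^3q)$ and $k=\Theta(\log^2q)$. The \emph{coarse grid} $\Gamma$ is the grid graph on $\{0,\dots,M-1\}^2$. We call its vertices \emph{nodes}, to distinguish them from the vertices of $G$.

\subsection{A Random Ridge and Its Branches}\label{sec:path}

\paragraph*{The walk.}
Write the numbers $0,\dots,M-1$ with $r=\log M$ bits. A \emph{step} draws a level $\nu\in\{0,\dots,r\}$ with $\Pr[\nu\ge i]=2^{-i}$ for $0\le i\le r$, and replaces the lowest $\nu$ bits of the current number by fresh uniform bits. Start from $p_0=0$ and take $M$ independent steps to obtain $p_1,\dots,p_M$.

The \emph{ridge} $Q$ is the path in $\Gamma$ that, for $t=0,\dots,M-1$, runs horizontally from $(p_t,t)$ to $(p_{t+1},t)$ and then, if $t<M-1$, moves up by one. Its last node is $\last(Q)$. Define
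\[
h_Q(a,t)=\begin{cases}tM+1+|a-p_t|&\text{if }(a,t)\in Q,\\ -(a+t)&\text{otherwise.}\end{cases}
\]
We have $|h_Q|\le M^2$. The function is positive and strictly increasing along $Q$. A node off $Q$ is not the origin, and any neighbor closer to the origin has a larger value. Hence $\last(Q)$ is the only local maximum of $h_Q$.

\paragraph*{Branches.}
To draw a \emph{branch} $Q'$ of $Q$, choose $\tau$ uniformly from $\{0,\dots,M-1\}$, keep $p_0,\dots,p_\tau$, and redo the remaining steps with fresh randomness. The \emph{tail} of $Q'$ consists of its nodes $(a,t)$ with $t\ge\tau$.

\begin{lemma}\label{lem:branch}
Let $Q$ be a random ridge and $Q'$ a random branch of it.
\begin{enumerate}
\item The pairs $(Q,Q')$ and $(Q',Q)$ have the same distribution.
\item The functions $\max(h_Q,h_{Q'})$ and $h_Q$ agree outside the tail of $Q'$.
\item For every fixed $Q$, each node lies in the tail of $Q'$ with probability at most $\theta$.
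\end{enumerate}
\end{lemma}

\begin{proof}
Given $\tau$ and $p_0,\dots,p_\tau$, the two continuations are independent and identically distributed. This proves the first part. For the second, $h_Q(a,t)=h_{Q'}(a,t)$ when $t<\tau$, and $h_{Q'}(a,t)=-(a+t)\le h_Q(a,t)$ when $(a,t)\notin Q'$.

For the third part, fix a node $(a,t)$ and condition on a value $\tau\le t$. Write $p'$ for the positions of $Q'$. The position $p'_t$ results from $s=t-\tau$ fresh steps. Let $\nu^*$ be the largest of their levels, with $\nu^*=0$ if $s=0$, and let $\nu$ be the level of the next step. Given all levels, the lowest $\nu^*$ bits of $p'_t$ are uniform, so $p'_t$ takes each value with probability at most $2^{-\nu^*}$. The node $(a,t)$ can lie on $Q'$ only if $p'_t$ agrees with $a$ outside the lowest $\nu$ bits, which leaves $2^\nu$ values. Thus
\[
\Pr[(a,t)\in Q'\mid Q,\tau]\le\Ex[2^\nu]\cdot\Ex[2^{-\nu^*}].
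\]
Here $\Ex[2^\nu]=r/2+1\le\log(2M)$. A level can be generated as $\min(r,\lfloor\log(1/\xi)\rfloor)$ with $\xi$ uniform in $(0,1)$, and then $2^{-\nu}\le1/M+2\xi$. The minimum of $s\ge1$ such uniform variables has mean $1/(s+1)$. Therefore
\[
\Ex[2^{-\nu^*}]\le\frac1M+\frac2{s+1}\le\frac3{s+1},
\]
and this also holds for $s=0$. Averaging over $\tau$ bounds the probability by
\[
\frac1M\sum_{s=0}^{M-1}\frac{3\log(2M)}{s+1}\le\theta.\qedhere
\]
\end{proof}

\subsection{An Embedding That Tolerates Damage}\label{sec:embedding}

\paragraph*{Sites, cells, and blocks.}
Keep $2LM$ rows and $2LM$ columns of the mesh. Partition the vertices of each row $R_i$ into $2LM$ consecutive subpaths, the $j$th of which contains $R_i\cap C_j$. Partition the columns in the same way. \emph{Site} $(j,i)$ is the union of the $j$th piece of $R_i$ and the $i$th piece of $C_j$. The sites are pairwise disjoint, and site $(j,i)$ meets no row other than $R_i$ and no column other than $C_j$.

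Group the sites into $L\times L$ squares, called \emph{cells}, indexed by $\{0,\dots,2M-1\}^2$. Each cell meets $L$ rows and $L$ columns, each in a subpath. Every one of these rows meets every one of these columns inside the cell. For a node $v=(a,t)$, \emph{block} $v$ consists of the four cells $\{2a,2a+1\}\times\{2t,2t+1\}$. A block has exactly $k$ sites.

\paragraph*{Arcs.}
A cell is \emph{horizontal} if the sum of its coordinates is even, and \emph{vertical} otherwise. The \emph{lines} of a horizontal cell are the rows that meet it, and it has \emph{arcs} to the adjacent cells on its left and right, where these exist. The lines of a vertical cell are the columns that meet it, and it has arcs to the adjacent cells above and below. If $c\to c'$ is an arc, every line of $c$ continues directly into $c'$, where it meets every line of $c'$.

In coordinates relative to a block, the arcs inside the block form the cycle
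\[
(0,0)\to(1,0)\to(1,1)\to(0,1)\to(0,0).
\]
The other arcs of these four cells lead to the blocks on the left, below, on the right, and above, respectively.

\paragraph*{Embedding a function.}
Let $h$ be an integer function on $\Gamma$ with $|h|\le M^2$. We define $F_h\colon V\to\mathbb Z$. Outside the blocks, $F_h=0$. For a vertex $u$ in cell $c$ of block $v$, we set
\[
F_h(u)=6N^2\,\widehat h(c)+\pos(u),
\]
where $\widehat h$ and $\pos$ are as follows.
\begin{itemize}
\item If $v$ is a local maximum of $h$, then $\widehat h(c)=4h(v)$ and $\pos(u)=0$.
\item Otherwise, let $w$ be the first neighbor of $v$, in a fixed order, with $h(w)>h(v)$. The \emph{exit} of block $v$ is its cell with an arc into block $w$. If $c$ is the exit, let $\nxt(c)$ be the head of that arc. If not, let $\nxt(c)$ be the successor of $c$ on the cycle. Put
\[
\widehat h(c)=4h(v)-(\text{number of steps along the cycle from $c$ to the exit}).
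\]
If $u$ lies on a line of $c$, let $\pos(u)\in[N]$ be its position on that line, counted in the direction from $c$ towards $\nxt(c)$. Otherwise let $\pos(u)=0$.
\end{itemize}
Since $4h(w)-3>4h(v)$, we have
\begin{equation}\label{eq:next}
\widehat h(\nxt(c))\ge\widehat h(c)+1\qquad\text{whenever $\nxt(c)$ is defined.}
\end{equation}
Also $|\widehat h|\le4M^2+3\le N$, so $|F_h|\le7N^3$. Finally, the embedding is \emph{local}: the restriction of $F_h$ to block $v$ depends only on the values of $h$ at $v$ and its neighbors.

\paragraph*{Routing around damage.}
A \emph{damage pattern} $\mathcal D$ is a set of sites with at most $b$ sites in each block. A cell $c$ and the heads of its arcs lie in at most two blocks. Together they contain at most $2b<L$ damaged sites, each of which meets at most one line of $c$. Let $\ell(c)$ be the first line of $c$ that meets none of these sites. The \emph{rail} of $c$ is the part of $\ell(c)$ inside $c$.

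Let $U(c)$ consist of the rail of $c$ and, for each arc $c'\to c$, the part of $\ell(c')$ inside $c$. Each of these parts meets the rail, so $U(c)$ induces a connected subgraph. The set $U=\bigcup_cU(c)$ contains no vertex of a damaged site. Define the \emph{penalty}
\[
\pen(u)=\begin{cases}
3N\cdot\dist_{G[U(c)]}(u,\text{rail of }c)&\text{if }u\in U(c),\\
N^7\cdot\dist_G(u,U)&\text{if }u\notin U.
\end{cases}
\]
It is at most $3N^2$ on $U$ and at most $N^8$ everywhere. Both $U$ and $\pen$ depend on $\mathcal D$ alone, and not on $h$.

\begin{lemma}\label{lem:embedding}
Fix $h$ and a damage pattern. Let $\eta\colon V\to\mathbb Z$ vanish on $U$ and satisfy $|\eta|\le2N^6$. Then every local maximum of $f=F_h-\pen+\eta$ lies in the block of a local maximum of $h$.
\end{lemma}

\begin{proof}
Let $u$ be a vertex outside these blocks. We find a neighbor $u'$ with $f(u')>f(u)$.

\emph{Case 1: $u\notin U$.} Let $u'$ be a neighbor closer to $U$. Then $\pen(u)-\pen(u')\ge N^7-3N^2$, and so
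\[
f(u')-f(u)\ge N^7-3N^2-14N^3-4N^6>0.
\]

\emph{Case 2: $u\in U(c)$ is not on the rail of $c$.} Let $u'\in U(c)$ be a neighbor closer to the rail in $G[U(c)]$. The penalty drops by $3N$. Both vertices lie in $c$, so $F_h$ changes by at most $N$, and $\eta$ vanishes at both.

\emph{Case 3: $u$ is on the rail of $c$.} By the choice of $u$, the cell $\nxt(c)$ is defined. Let $u'$ follow $u$ on $\ell(c)$ in the direction of $\nxt(c)$. If $u'$ lies in $c$, it is on the rail and $f(u')=f(u)+1$. Otherwise $u'\in U(\nxt(c))$, and \eqref{eq:next} gives
\[
f(u')-f(u)\ge6N^2-N-3N^2>0.\qedhere
\]
\end{proof}

\subsection{Construction of the Inputs}\label{sec:inputs}

Let $(x,y)$ be an instance of \textsc{Virtual Intersection}. All random choices in this subsection use public coins, and the construction involves no communication.

\paragraph*{One branch per item.}
Draw a ridge $Q$ and then, independently given $Q$, branches $Q_1,\dots,Q_m$. Put
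\[
h_0=h_Q,\qquad h_j=\max(h_Q,h_{Q_j}),\qquad \Phi_j=F_{h_j}-F_{h_0}\qquad(j\in[m]).
\]
Item $j$ \emph{touches} block $v$ if the tail of $Q_j$ contains $v$ or a neighbor of $v$. By Lemma~\ref{lem:branch}(2) and locality, $\Phi_j$ vanishes outside the blocks that $j$ touches.

The players \emph{abort} if some block is touched by more than $b$ items. Given $Q$, the items touch a fixed block independently, each with probability at most $5\theta\le1/m$. Hence
\begin{equation}\label{eq:abort}
\Pr[\text{abort}]\le M^2\binom mb m^{-b}\le\frac{q^2}{b!}\le\frac{q^2}{2^{b-1}}\le\frac1q .
\end{equation}
Suppose from now on that they do not abort.

\paragraph*{Shares.}
For each item $j$ and each block that it touches, number the sites of the block by $1,\dots,k$ uniformly at random. These numberings are independent over all pairs of an item and a block. Let the \emph{share} $\Phi_j^s$ equal $\Phi_j$ on the sites that have number $s$ for item $j$, and zero elsewhere. Then $\Phi_j=\sum_{s=1}^k\Phi_j^s$. Alice and Bob compute, respectively,
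\[
A=\sum_{j=1}^m\sum_{s=1}^{x_j}\Phi_j^s,\qquad B=\sum_{j=1}^m\sum_{s=1}^{y_j}\Phi_j^s .
\]
The share $\Phi_j^s$ survives in $A-B$ exactly when virtual party $s$ holds item $j$.

\paragraph*{Damage.}
For each block, Alice makes a list of $b$ sites, with repetitions allowed. For every item $j$ that touches the block, she lists the site that has number $\max(x_j,1)$ for that item. She fills the rest of the list with independent uniform sites of the block. The listed sites form a damage pattern $\mathcal D$, from which she computes $U$ and $\pen$.

\paragraph*{The two functions.}
For each vertex $u$, draw $\zeta(u)$ and $\rho(u)$ uniformly from $[N^6]$, all independently. The inputs are
\begin{align*}
f_A&=F_{h_0}+A-\pen-\zeta\cdot\one_{V\setminus U}-\rho+2N^8,\\
f_B&=-B+\rho+2N^8 .
\end{align*}
At most $b$ items touch a block, so any sum of distinct shares has absolute value at most $14N^3b\le N^4$ at every vertex. Both functions therefore take values in $\{0,\dots,4N^8\}\subseteq\{0,\dots,N^9\}$.

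\subsection{Analysis}\label{sec:analysis}

Let $S$ be the sum of the shares $\Phi_j^s$ over all inactive items $j$ and all parties $s$ that hold them. Then $|S|\le N^4$, and
\begin{equation}\label{eq:sum}
F_{h_0}+A-B=\begin{cases}F_{h_0}+S&\text{if no item is active,}\\ F_{h_j}+S&\text{if item $j$ is active.}\end{cases}
\end{equation}

\begin{claim}\label{clm:stray}
The function $S$ vanishes on $U$.
\end{claim}

\begin{proof}
By the promise, an inactive item $j$ can only be held by party $x_j$, and only if $x_j\ge1$. The share $\Phi_j^{x_j}$ is supported on sites that Alice listed, and $U$ avoids these sites.
\end{proof}

\begin{claim}[No unwanted solutions]\label{clm:no}
If no item is active, every local maximum of $f_A+f_B$ lies in block $\last(Q)$.
\end{claim}

\begin{proof}
By \eqref{eq:sum}, we have $f_A+f_B=F_{h_0}-\pen+\eta+4N^8$ with $\eta=S-\zeta\cdot\one_{V\setminus U}$. Claim~\ref{clm:stray} shows that $\eta$ satisfies the hypotheses of Lemma~\ref{lem:embedding}. The only local maximum of $h_0$ is $\last(Q)$.
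\end{proof}

For the other case, we define a distribution $\mu(h)$ on pairs of inputs that depends only on a function $h$. Form a damage pattern from $b$ independent uniform sites in every block, draw $\zeta$ and $\rho$ as above, and output
\begin{equation}\label{eq:ideal}
\big(F_h-\pen-\zeta\cdot\one_{V\setminus U}-\rho+2N^8,\ \ \rho+2N^8\big).
\end{equation}

\begin{claim}[The inputs reveal little beyond $h_j$]\label{clm:yes}
Suppose that item $j$ is active. Condition on any outcome of the ridge and the branches for which the players do not abort. Then the law of $(f_A,f_B)$ is within total variation distance $2/N$ of $\mu(h_j)$.
\end{claim}

\begin{proof}
The numberings are uniform and independent. So for every fixed $x$, Alice's lists consist of independent uniform sites, and $\mathcal D$ has the same law as in $\mu(h_j)$.

Now condition on everything except $\zeta$ and $\rho$. This fixes $\mathcal D$, $B$, and $S$. By \eqref{eq:sum} and Claim~\ref{clm:stray}, the pair $(f_A,f_B)$ is given by \eqref{eq:ideal} with $h=h_j$, with $\zeta-S$ in place of $\zeta$, and with $\rho-B$ in place of $\rho$. Shifting a uniform element of $[N^6]$ by an integer of absolute value at most $N^4$ changes its law by at most $N^{-2}$ in total variation. There are $2N$ independent such variables.
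\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a protocol for local search on $G$ of cost $\CC(G)$. Given $(x,y)$, the players carry out the construction and reject if they abort. Otherwise they run the protocol on $(f_A,f_B)$ with fresh coins. They accept if and only if its output lies in block $\last(Q)$.

Suppose that no item is active. By Claim~\ref{clm:no} and \eqref{eq:abort}, they accept with probability at least $\frac23(1-1/q)\ge0.65$.

Suppose that item $j$ is active. Let $\sigma(h,v)$ be the probability that the protocol outputs a vertex of block $v$ on inputs drawn from $\mu(h)$. By Claim~\ref{clm:yes}, the players accept with probability at most $\Ex[\sigma(h_j,\last(Q))]+2/N$. The function $h_j$ is symmetric in $Q$ and $Q_j$, so Lemma~\ref{lem:branch}(1) gives
\begin{align*}
2\,\Ex[\sigma(h_j,\last(Q))]&=\Ex\big[\sigma(h_j,\last(Q))+\sigma(h_j,\last(Q_j))\big]\\
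&\le1+\Pr[\last(Q_j)=\last(Q)]\ \le\ 1+\theta .
\end{align*}
The first inequality holds because distinct blocks are disjoint. The second follows from Lemma~\ref{lem:branch}(3), since $\last(Q_j)$ lies in the tail of $Q_j$. The players thus accept with probability at most $(1+\theta)/2+2/N\le0.55$.

Lemma~\ref{lem:virtual} with $\delta=0.1$ now yields $\CC(G)\ge m/(1600k^2)=\Omega(q/\log^7q)$.
\end{proof}

\section{Bounds for Grids, Planar Graphs, and General Graphs}

It remains to find large meshes. The upper bounds in this section are proved in Appendix~\ref{app:protocols}.

\subsection{Grids}

\begin{theorem}\label{thm:grid}
For every fixed $d\ge2$, we have $\Omega(n^{d/2}/\log^7n)\le\CC([n]^d)\le O(n^{d/2}\log n)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to find a mesh of order $\Omega(n^{d/2})$. Every grid has a Hamiltonian path. So for even $d$, the graph $[n]^d$ contains $[n^{d/2}]^2$ as a subgraph.

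For odd $d$, it contains $[a]\times[a]\times[n]$ with $a=n^{(d-1)/2}\ge n$. Assume $n\ge16$, and put $s=\lfloor\sqrt n\rfloor$ and $a'=a-2s\ge a/2$. We first fold the strip $[a's]\times[s]$ into $[a]\times[s^2]$. Cut it into $s$ pieces of size $a'\times s$. Stack them in the middle $a'$ columns, turning every second piece by $180^\circ$. Join consecutive pieces by $s$ nested U-shaped paths, alternately in the right and left margins, which have width $s$. The result is a subdivision of the strip.

Taking the product with the remaining factor $[a]$ shows that $[n]^d$ contains a subdivision of $[a's]\times[s]\times[a]$. Since $[s]\times[a]$ has a Hamiltonian path, that graph contains $[a's]\times[sa]$. We obtain a mesh of order $a's=\Omega(n^{d/2})$.
\end{proof}

\begin{remark}
The case $d=2$ describes two bidders who share many units of two goods. A grid point specifies Alice's bundle, and Bob receives the rest. Adding $N^9$ per unit received to each player's function makes both valuations monotone, and changes the welfare only by a constant. So with $n-1$ units of each good, $\widetilde\Omega(n)$ bits are needed to find an allocation whose welfare cannot be increased by transferring a single unit.
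\end{remark}

\subsection{Planar Graphs and General Graphs}

We use two forms of the excluded grid theorem. First, every graph of treewidth $t\ge2$ has $[g]^2$ as a minor for some $g\ge\Omega(t^{1/9}/\log^{O(1)}t)$~\cite{CT21}. Second, one can take $g=\Omega(t)$ for planar graphs~\cite{RST94}, and more generally for graphs that exclude a fixed minor $H$, with a constant depending on $H$~\cite{DH08}.

\begin{theorem}\label{thm:all}
Let $G$ be a connected graph with $N$ vertices, treewidth $t$, and maximum degree $\Delta$. Then
\[
\Omega(t^{1/10}+\Delta)\le\CC(G)\le O\big((t+\Delta)\log^2N\big).
\]
If $G$ is planar, or excludes a fixed minor, then $\CC(G)=\Omega\big(t/\log^7(2t)+\Delta\big)$.
\end{theorem}

\begin{proof}
\emph{Treewidth.} Suppose that $G$ has $[g]^2$ as a minor. Let $W$ be the subgraph of $[g]^2$ with all horizontal edges, and with the vertical edges $\{(a,i),(a,i+1)\}$ for which $a+i$ is even. For each $j\le g/2$, a path of $W$ zigzags from bottom to top through the vertices with $a\in\{2j-1,2j\}$. These paths and $\lfloor g/2\rfloor$ of the horizontal paths form a mesh of order $\lfloor g/2\rfloor$.

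The graph $W$ has maximum degree three and is a minor of $G$. Hence $G$ contains a subdivision of $W$~\cite[Section~1.7]{Die17}, and with it a mesh of the same order. Theorem~\ref{thm:main} and the excluded grid theorems give both lower bounds in terms of $t$ once $t$ exceeds a constant. For smaller $t$ they follow from the degree bound.

\emph{Degree.} Let $v$ have neighbors $u_1,\dots,u_\Delta$, and let Alice and Bob hold $x,y\in\{0,1\}^\Delta$. Alice assigns $3$ to $v$, assigns $2x_i$ to $u_i$, and assigns $-\dist(u,v)$ to every other vertex $u$. She then adds $N$ everywhere. Bob assigns $2y_i$ to $u_i$ and zero elsewhere. No vertex at distance two or more from $v$ is a local maximum. If $x_iy_i=0$ for all $i$, then $v$ is the only local maximum. Otherwise $v$ is not a local maximum. The output thus decides set disjointness, which requires $\Omega(\Delta)$ bits~\cite{KS92}.
\end{proof}

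In particular, by Lemma~\ref{lem:separator} below, the deterministic query complexity of local search on any connected graph $G$ is $O(\CC(G)^{10}\log N)$.

\appendix

\section{Protocols from Query Algorithms}\label{app:protocols}

The players can evaluate $f=f_A+f_B$ at a vertex with $O(\log N)$ bits. The upper bounds in Theorems~\ref{thm:grid} and~\ref{thm:all} therefore follow from two known query algorithms, whose short analyses we recall.

\begin{lemma}[\cite{Ald83}]
A local maximum can be found with probability at least $2/3$ using $O(\sqrt{N\Delta})$ queries.
\end{lemma}

\begin{proof}
Query $s=\lceil\sqrt{N\Delta}\rceil$ uniform vertices. Starting from the best one, move to a strictly better neighbor for as long as there is one. The expected number of vertices better than the starting vertex is at most $N/s$. With probability at least $2/3$, the ascent therefore ends within $3N/s$ moves. Each visited vertex costs at most $\Delta$ queries.
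\end{proof}

\begin{lemma}[\cite{LTT89}]\label{lem:separator}
On a graph of treewidth $t$, a local maximum can be found deterministically using $O((t+\Delta)\log N)$ queries.
\end{lemma}

\begin{proof}
Maintain a set $X$ and a vertex $v\in X$ such that $f(v)\ge f(w)$ for every $w\notin X$ adjacent to $X$. Initially $X=V$ and $v$ is arbitrary. Choose a set $Y\subseteq X$ of at most $t+1$ vertices such that every component of $G[X\setminus Y]$ has at most $|X|/2$ vertices. Find the best vertex $u$ of $Y\cup\{v\}$ and query its neighbors. If none is better, return $u$. Otherwise a better neighbor $v'$ must lie in $X\setminus Y$. Replace $v$ by $v'$, and $X$ by the component of $v'$. This preserves the invariant and at least halves $X$.
\end{proof}

\end{document}
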